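# Gelfand–Fuchs cohomology of quasi-affine varieties and of the higher Witt algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hennion and Kapranov computed the Lie algebra cohomology of vector fields on a smooth affine variety and left the non-affine case open. We prove that their topological formula holds for the dg Lie algebra $R\Gamma(X,T)$ of every smooth quasi-affine variety $X$. In particular, we compute in all degrees the cohomology of the $d$-dimensional Witt algebra, whose second cohomology was recently found by Gui and Williams.

## 1. Introduction

We work over $\mathbb C$. Let $X$ be a smooth connected variety of dimension $d\ge1$ with tangent sheaf $T$. Let $W$ be the Lie algebra of formal vector fields in $d$ variables.

Let $Y$ be the restriction of the universal principal $U(d)$-bundle to the Schubert $2d$-skeleton of $BU(d)$. The tangent bundle of $X$ gives an associated bundle $Y_X\to X(\mathbb C)$ with fibre $Y$. Write $\operatorname{Sect}(Y_X)$ for its space of continuous sections. Put $R=\mathbb C[c_1,\dots,c_d]$, with $\deg c_i=2i$.

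### Previous results

* Gelfand and Fuchs [GF] proved $H^*(W)\cong H^*(Y)$. Haefliger [Ha1] and Bott–Segal [BS] globalised this to smooth manifolds.
* Hennion and Kapranov [HK] proved Feigin's conjecture that $H^*_{\rm Lie}(\Gamma(X,T))\cong H^*(\operatorname{Sect}(Y_X))$ for **affine** $X$. For general $X$ they constructed a map $H^*(\operatorname{Sect}(Y_X))\to H^*_{\rm Lie}(R\Gamma(X,T))$, which need not be bijective. They raise the non-affine case as a direction for future work and single out $\mathbb A^d\smallsetminus0$.
* Let $\mathfrak{witt}_d$ be the dg Lie algebra of derived vector fields on the punctured formal $d$-disc. Gui and Williams [GW1, GW2] proved Kapranov's conjecture [Ka] that $H^2(\mathfrak{witt}_d)\cong R^{2d+2}$. They also classified the central extensions of its semidirect product with $\mathfrak{gl}_r$-currents.

To my knowledge, the full cohomology was not known for any quasi-affine variety that is not affine.

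### New results

**Theorem A.** *For every smooth quasi-affine variety $X$ there is an isomorphism of graded algebras*
$$H^*_{\rm Lie}(R\Gamma(X,T))\cong H^*(\operatorname{Sect}(Y_X);\mathbb C).$$
*This cohomology is finite-dimensional in each degree and vanishes in negative degrees and in degree $1$. In degree $2$ it is $H_{2d-1}(X(\mathbb C))\otimes R^{2d+2}$.*

For the next statement we use homological degrees, and $[1]$ raises degree by one. Let $\mathfrak f$ be the free graded Lie algebra on $E=\widetilde H_*(Y)[-1]$, and let $\mathcal S=\operatorname{Sym}(\mathfrak f[2-2d])$. The adjoint action gives a map $\mu\colon E\otimes\mathcal S\to\mathcal S$.

**Theorem B.** *The continuous cohomology of $\mathfrak{witt}_d$ is isomorphic to $H^*(\operatorname{Map}(S^{2d-1},Y))$. As a graded vector space it is dual to $\operatorname{coker}\mu\oplus(\ker\mu)[1]$.*

For example, the Betti numbers of $\mathfrak{witt}_2$ in degrees $0,\dots,8$ are $1,0,2,0,4,4,6,8,11$. Theorem C in §9 adds currents with values in any reductive Lie algebra.

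The hypothesis of Theorem A cannot be dropped, even for small modifications of $\mathbb A^d\smallsetminus0$. Let $X$ be the blow-up of $\mathbb A^d$ at $0$, with $d\ge2$. Then $R\Gamma(X,T)$ is the Lie algebra of polynomial vector fields vanishing at $0$. The divergence at $0$ is a nonzero class in $H^1$, while $\operatorname{Sect}(Y_X)$ is simply connected.

### Method

When $T$ has higher cohomology, infinitely many symmetric powers can contribute to one degree of the Chevalley–Eilenberg complex. The convergence argument of the affine case then fails.

Our method has a parallel in Hennion's treatment of higher formal loops [He]. He studies the derived punctured disc through the *bubble*, two discs glued along the punctured disc. On the bubble, the polar part becomes a square-zero module over the regular part.

A similar structure appears for vector fields. Embed $X$ as an open subset of a possibly singular affine variety $M$. Put $\mathfrak g=\operatorname{Der}\mathcal O(M)$ and $L=R\Gamma(X,T)$. We degenerate $L$ to $\mathfrak g\ltimes\operatorname{Cone}(\mathfrak g\to L)$, which is the Lie analogue of the bubble with its polar part shifted by one. A uniform connectivity bound then lets us exchange a limit with a colimit; a similar exchange occurs in [He].

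The main new ingredient is this bound (Proposition 5). It says that $a$ factors from $L$ force homological degree at least $a/(2d+1)$, whatever the singularities of $M$.

We also use the diagonal filtration of Gelfand and Fuchs, as do [HK, GW2], in a form modelled on Deligne's pro-coherent extension by zero [De]. The argument with cubes in §7 comes from Goodwillie–Weiss calculus [We].

## 2. Conventions and quoted results

A complex is *$c$-connective* if $H_i=H^{-i}$ vanishes for $i<c$. This property is preserved by extensions, direct summands and filtered colimits.

For an $L_\infty$-algebra $L$, let $C_*(L)=\bigoplus_n\operatorname{Sym}^n(L[1])$ be its chain complex, and let $H^*_{\rm Lie}(L)$ be the cohomology of the dual. The functor $C_*$ preserves quasi-isomorphisms. Duals and cochains of $W$ are continuous.

We compute $R\Gamma$ in the Zariski topology by the Thom–Sullivan totalisation of the Godement resolution. It preserves $L_\infty$-algebras and $L_\infty$-morphisms, functorially in the open set.

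Put $\bar R=R/R^{>2d}$. Give $\Lambda(u)\otimes\bar R=\Lambda(u_1,\dots,u_d)\otimes\bar R$ the differential $du_i=c_i$. We quote three results.

**(Q1)** (Gelfand–Fuchs; see [GF], [BH], [Fu, §2.2].) Let $\theta\colon W\to\mathfrak{gl}_d$ be a linear map that restricts to the isotropy representation on fields vanishing at $0$. The Chern and Chern–Simons forms of the connection $\theta$ define a quasi-isomorphism $\Lambda(u)\otimes\bar R\to C^*(W)$. The choice of $\theta$ is immaterial, since any two are joined by a segment. Moreover, $Y$ is rationally a wedge of spheres.

**(Q2)** (Haefliger [Ha2].) Consider a nilpotent fibration over a finite complex of dimension at most $n$, with $n$-connected fibre of finite type. Let $A$ be a finite-dimensional commutative model of the base. Let $(A\otimes\operatorname{Sym}P,\delta)$ be a relative Sullivan model, where $\delta$ has no constant term on $P$. Then the cohomology algebra of the space of sections is $H^*_{\rm Lie}$ of the $L_\infty$-algebra $\operatorname{Hom}(P,A)[-1]$, with brackets dual to $\delta$.

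**(Q3)** (See [HTT, §2.6].) For a smooth affine variety $V$, the ring $D(V)$ of differential operators has global dimension $\dim V$.

## 3. The comparison map

Let $R'=\mathbb C[c_1',\dots,c_d']$ be a second copy of $R$. The $R'$-algebra
$$R'\otimes\Lambda(u)\otimes\bar R,\qquad du_i=c_i-c_i',$$
is quasi-isomorphic to $\bar R$. It therefore models the inclusion of the $2d$-skeleton in $BU(d)$. Choose a minimal relative Sullivan model
$$(R'\otimes\operatorname{Sym}P,\delta)\xrightarrow{\ \sim\ }R'\otimes\Lambda(u)\otimes\bar R.\tag{1}$$
Both sides are semifree over $R'$. Setting $c_i'=0$ thus gives a minimal model $\operatorname{Sym}P\to\Lambda(u)\otimes\bar R$.

The algebra $\Lambda(u)\otimes R$ has cohomology $\mathbb C$, and $R^{>2d}$ starts in degree $2d+2$. It follows that $P$ has finite type, lies in degrees $\ge2d+1$, and satisfies $P^{2d+1}\cong R^{2d+2}$.

Let $\Omega$ be the sheaf of smooth complex forms on $X(\mathbb C)$. Let $J$ be the bundle of infinite jets of $T$. It is a flat bundle of Lie algebras with fibre $W$. The complex Lie algebroid $\mathfrak A=T_{\mathbb C}X\ltimes J$ has cochain algebra $\Omega\otimes C^*(J)$.

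This algebroid acts on the bundle of jets of holomorphic functions. Let $\mathfrak B\subset\mathfrak A$ be the stabiliser of the augmentation ideal $\mathfrak m$ of that bundle. Then $\mathfrak B$ has corank $d$, and
$$\mathfrak B+T_{\mathbb C}X=\mathfrak A,\qquad \mathfrak B\cap T_{\mathbb C}X=T^{0,1}X.$$
It acts on $T=(\mathfrak m/\mathfrak m^2)^\vee$, extending $\bar\partial$.

Choose a smooth connection $\nabla$ on $T$ with $(0,1)$-part $\bar\partial$. It determines two $\mathfrak A$-connections:

* $\nabla^0$, the pullback of $\nabla$ along the anchor;
* $\nabla^1$, which agrees with $\nabla$ on $T_{\mathbb C}X$ and with the above action on $\mathfrak B$.

The curvature of $\nabla^1$ vanishes on $\Lambda^2\mathfrak B$. It therefore lies in the ideal generated by $(\mathfrak A/\mathfrak B)^\vee$, whose $(d+1)$-st power is zero. This is Bott's vanishing argument.

We may therefore send $c_i'\mapsto c_i(\nabla)$, $c_i\mapsto c_i(\nabla^1)$, and $u_i$ to the Chern–Simons form of $(\nabla^0,\nabla^1)$. With (1), this gives a map of dg $\Omega$-algebras
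$$\varphi\colon(\Omega\otimes\operatorname{Sym}P,\delta)\longrightarrow\Omega\otimes C^*(J).\tag{2}$$

Since $\Omega^{>2d}=0$, neither $\delta$ nor $\varphi$ has a constant term on $P$. Dualising $\delta$ gives a sheaf of $L_\infty$-algebras $\mathcal H$ with $\mathcal H[1]=\operatorname{Hom}(P,\Omega)$. Evaluating $\varphi$ on jets of vector fields gives an $L_\infty$-morphism of Zariski sheaves $T\to\mathcal H$.

By minimality, the linear part of $\delta$ on $P$ has coefficients in $R'^{\ge2}$. Filtering by degree in $P$ therefore gives
$$\operatorname{gr}\mathcal H[1]=\bigoplus_{p\ge2d+1}(P^p)^*\otimes\Omega[p],\tag{3}$$
with the de Rham differential. This filtration is finite in each degree.

The terms of $\mathcal H$ are acyclic on Zariski open sets, and these have finite cohomological dimension. So $R\Gamma(U,\mathcal H)\simeq\mathcal H(U)$. We obtain maps of dg coalgebras, natural in the open set $U\subset X$:
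$$\tau_U\colon F(U):=C_*(R\Gamma(U,T))\longrightarrow G(U):=C_*(R\Gamma(U,\mathcal H))\simeq C_*(\mathcal H(U)).$$

The bundle $Y_X$ is the homotopy pullback of the skeleton along the classifying map of $T$. It is therefore nilpotent, and it is modelled by the source of (2). A smooth variety has a finite-dimensional commutative model [Mo]. Replacing $\Omega(X)$ by this model, with cocycles representing the Chern classes, changes $\mathcal H(X)$ by quasi-isomorphisms. Hence (Q2) gives
$$H^*_{\rm Lie}(\mathcal H(X))\cong H^*(\operatorname{Sect}(Y_X)).\tag{4}$$

*Whether $\tau_U$ is a quasi-isomorphism does not depend on the connection on $U$.* To see this, join two connections by a segment and repeat the construction over $\Omega[t,dt]$. The only new constant term allowed by degree is that of $\varphi$ on $P^{2d+1}$. It vanishes, because odd elements on the right of (1) lie in the ideal $(u)$, and $\nabla^0=\nabla^1$ along the base. By (3), evaluation at $t=0$ and at $t=1$ are quasi-isomorphisms.

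## 4. Formal neighbourhoods and differential operators

Let $B\subset C$ be closed subsets of a scheme of finite type, and let $\mathcal F$ be coherent. In the abelian category of pro-coherent sheaves put
$$\widehat{\mathcal F}_C=\{\mathcal F/\mathcal I_C^n\mathcal F\}_n,\qquad \mathcal F_{C,B}=\ker(\widehat{\mathcal F}_C\to\widehat{\mathcal F}_B).$$
We use three facts.

**(a)** Differential operators between coherent sheaves induce $\mathbb C$-linear maps on these pro-sheaves. Indeed, an operator of order $r$ sends $\mathcal I^{n+r}\mathcal F$ into $\mathcal I^n\mathcal F'$.

**(b)** If $C\cap\operatorname{supp}\mathcal F\subset B$, then $\mathcal F_{C,B}=0$.

**(c)** Suppose $C=B\cup\bigcup_\pi C_\pi$ is a finite union of closed sets, with $C_\pi\cap C_{\pi'}\subset B$ for $\pi\ne\pi'$. Then restriction gives $\mathcal F_{C,B}\cong\bigoplus_\pi\mathcal F_{C_\pi,B\cap C_\pi}$.

Fact (c) follows from the sequence
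$$0\to\widehat{\mathcal F}_{C\cup C'}\to\widehat{\mathcal F}_C\oplus\widehat{\mathcal F}_{C'}\to\widehat{\mathcal F}_{C\cap C'}\to0,$$
which is exact by the Artin–Rees lemma.

### The diagonal filtration

In a product of open subsets of a variety $M$, let $\Delta_k$ be the closed set of tuples with at most $k$ distinct entries. The kernels of $\mathcal F\to\widehat{\mathcal F}_{\Delta_k}$ form a finite filtration, with quotients $\mathcal F_{\Delta_k,\Delta_{k-1}}$. By (c), the $k$-th quotient is a direct sum over partitions of the coordinates into $k$ blocks.

Brackets of vector fields, and all other operations used below, are differential operators followed by restriction to a partial diagonal. By (a) they respect the filtration. By (b), **on the associated graded only operations within a block survive.**

Vector spaces embed exactly and fully faithfully in pro-vector spaces. We may therefore use this filtration to prove vanishing for ordinary complexes.

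### The graded pieces

Let $V$ be smooth and affine, let $D=D(V)$, and let $\mathcal N$ be a pro-vector space with an action of $D$. For a $D$-module $Q$, let $\operatorname{Hom}_D(Q,\mathcal N)$ be the pro-vector space representing $Z\mapsto\operatorname{Hom}_D(Q,\operatorname{Hom}(Z,\mathcal N))$. This functor is additive in $Q$ and takes colimits to limits. For a vector bundle $\mathcal E$ we have
$$\operatorname{Diff}(\mathcal E,\mathcal O)=D\otimes_{\mathcal O}\mathcal E^\vee,\qquad \operatorname{Hom}_D(\operatorname{Diff}(\mathcal E,\mathcal O),\mathcal N)=\mathcal E\otimes_{\mathcal O}\mathcal N.\tag{5}$$

**Lemma 1.** *Let $Q$ be a cochain complex of projective $D$-modules with $H^i(Q)=0$ for $i<c$, where $c\in\mathbb Z$. Then $\operatorname{Hom}_D(Q,\mathcal N)$ is $(c-\dim V)$-connective.*

*Proof.* Put $e=\dim V$. The complex $\cdots\to Q^{c-1}\to Q^c$ is a projective resolution of its last cokernel. By (Q3), the cokernel of $Q^{c-e-1}\to Q^{c-e}$ is projective. So $Q$ is homotopy equivalent to a complex in degrees $\ge c-e$. Additive functors preserve homotopy equivalences. ∎

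Given vector bundles $\mathcal E_1,\dots,\mathcal E_n$ on $X$, with $n\ge1$, the polydifferential operators $\mathcal E_1\times\dots\times\mathcal E_n\to\mathcal O$ form the $D_X$-module
$$\operatorname{Diff}(\mathcal E_1,\mathcal O)\otimes_{\mathcal O}\dots\otimes_{\mathcal O}\operatorname{Diff}(\mathcal E_n,\mathcal O).$$
On every affine open set it is induced from a projective $\mathcal O$-module, so it is $D$-projective. The same holds for exterior products of such modules.

**Lemma 2.** *For $i=1,\dots,l$, let $\mathcal F_i$ be an exterior product of $n_i\ge1$ vector bundles on $X$, and let $Q_i$ be the corresponding module of polydifferential operators. Embed $X^l$ in $\prod X^{n_i}$ by the small diagonals. Let $\mathcal K$ be coherent on an affine variety $N$, and let $C'\subset N$ and $B\subset C:=X^l\times C'$ be closed.*

*For affine open $V\subset X^l$, evaluation of polydifferential operators gives an isomorphism*
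$$\Gamma\big(V\times N,(\mathcal F_1\boxtimes\dots\boxtimes\mathcal F_l\boxtimes\mathcal K)_{C,B}\big)\cong\operatorname{Hom}_{D(V)}\big((Q_1\boxtimes\dots\boxtimes Q_l)(V),\mathcal N\big),$$
*where $\mathcal N=\Gamma(V\times N,(\mathcal O\boxtimes\mathcal K)_{C,B})$. An operation within one group of factors corresponds to precomposition in $Q_i$.*

*Proof.* Project $\prod X^{n_i}\to X^l$ by keeping one coordinate in each group. Under this projection, the completion of $\boxtimes\mathcal F_i$ along $X^l$ becomes a tower of vector bundles $\mathcal E^{(n)}$ on $X^l$, with
$$\varinjlim_n\operatorname{Diff}(\mathcal E^{(n)},\mathcal O)=Q_1\boxtimes\dots\boxtimes Q_l.$$
The completions along $C$ and $B$ are obtained by tensoring this tower with the corresponding completions of $\mathcal O\boxtimes\mathcal K$. Since the $\mathcal E^{(n)}$ are locally free, the left side is $\lim_n\mathcal E^{(n)}\otimes_{\mathcal O}\mathcal N$. Now apply (5). The last assertion holds because the map is evaluation. ∎

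## 5. The affine case

We need the theorem of [HK] for our particular map, so we include a proof.

**Proposition 3.** *If $U$ is affine, then $\tau_U$ is a quasi-isomorphism.*

*Proof.* We may take $\nabla$ algebraic. Then $T\to\mathcal H$ factors through the subalgebra $\mathcal H^{\rm alg}$ defined with algebraic forms. By (3) and Grothendieck's comparison theorem, $\mathcal H^{\rm alg}(U)\to\mathcal H(U)$ is a quasi-isomorphism.

Let $\mathcal E$ be $T$ or $\mathcal H^{\rm alg}$. Then $\mathcal E[1]$ lies in homological degrees $\ge1$ and has finite rank in each. So the diagonal filtration on the reduced chains
$$\bigoplus_{q\ge1}\Gamma(U^q,\mathcal E[1]^{\boxtimes q})_{\mathfrak S_q}$$
is finite in each degree. By Lemma 2, its $k$-th quotient is
$$\operatorname{Hom}_{D(U^k)}\big(Q(\mathcal E)^{\boxtimes k},\mathcal N_k\big)_{\mathfrak S_k},\qquad Q(\mathcal E)=\operatorname{Sym}^{\ge1}_{\mathcal O}\operatorname{Diff}(\mathcal E[1],\mathcal O).$$
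Here $Q(\mathcal E)$ carries the Chevalley–Eilenberg differential, and $\mathcal N_k=\Gamma(U^k,\mathcal O_{U^k,\Delta_{k-1}})$ does not depend on $\mathcal E$.

By the Künneth formula and Lemma 1, applied to cones, it suffices to show that $Q(\mathcal H^{\rm alg})\to Q(T)$ is a quasi-isomorphism. Reduction of $\mathcal H^{\rm alg}$ modulo forms of positive degree gives the first map in
$$\mathcal O\otimes\operatorname{Sym}^{\ge1}P\longrightarrow Q(\mathcal H^{\rm alg})\longrightarrow Q(T)=C^{>0}(J).$$

Filter the first map by word length and then by degree in $P$. Both filtrations are finite in each degree. On the associated graded we get the symmetric powers of
$$\mathcal O\otimes P\to\operatorname{Diff}(\Omega^*_{\rm alg},\mathcal O)\otimes P.$$
This is an $\mathcal O$-linear homotopy equivalence, because $\operatorname{Diff}(\Omega^*_{\rm alg},\mathcal O)$ is the Spencer resolution of $\mathcal O$. So the first map is a quasi-isomorphism.

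The composite is (2) modulo forms of positive degree. On each fibre it is a quasi-isomorphism, by (1) and (Q1). In étale coordinates $C^*(J)=\mathcal O\otimes C^*(W)$. Thus the cohomology sheaves on both sides are vector bundles of finite rank, and their formation commutes with taking fibres. So the composite is a quasi-isomorphism, and hence so is the second map. ∎

## 6. The connectivity estimate

For a Lie algebra $\mathfrak g$, put $\mathfrak g[\varepsilon]=\mathfrak g\oplus\varepsilon\mathfrak g$. Here $\varepsilon$ has homological degree $1$, $\varepsilon^2=0$, and the differential is zero. This algebra acts on $\mathfrak g$-modules through its quotient $\mathfrak g$.

**Lemma 4.** *For $j\ge1$, we have $H^q(W[\varepsilon];(W^*)^{\otimes j})=0$ when $q<2d+1-j$.*

A complete computation for $W$ with coefficients in symmetric powers is given in [Kh2]. We need only this bound, but for all tensor powers.

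*Proof.* We first prove the bound for $W$. Let $\mathfrak v\subset W$ be the abelian subalgebra of constant fields. Then $W^*=\operatorname{Sym}\mathfrak v\otimes\mathfrak v^*$ is free over the enveloping algebra $\operatorname{Sym}\mathfrak v$. Its tensor product with any $\mathfrak v$-module is therefore free as well.

A free $\mathfrak v$-module has cohomology only in degree $d$. So the Hochschild–Serre spectral sequence
$$E_1^{s,p}=H^p\big(\mathfrak v;\Lambda^s(W/\mathfrak v)^*\otimes(W^*)^{\otimes j}\big)\Rightarrow H^{s+p}(W;(W^*)^{\otimes j})$$
has only the row
$$E_1^{s,d}=\Lambda^d\mathfrak v^*\otimes\mathfrak v^*\otimes\Lambda^s(W/\mathfrak v)^*\otimes(W^*)^{\otimes(j-1)}.$$

The group $GL(\mathfrak v)$ acts rationally on the spectral sequence. By Cartan's formula it acts trivially on the abutment, so we may pass to invariants. The invariants of $E_1^{s,d}$ embed in
$$\operatorname{Hom}_{GL(\mathfrak v)}\big(\Lambda^d\mathfrak v\otimes\mathfrak v^{\otimes(s+j)},\ (\operatorname{Sym}\mathfrak v)^{\otimes(s+j-1)}\big).\tag{6}$$
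Every Young diagram in the source has exactly $d$ rows. By Pieri's rule, every diagram in the target has at most $s+j-1$ rows. A nonzero invariant therefore requires $s+j-1\ge d$, that is, $s+d\ge2d+1-j$.

Finally,
$$C^*(W[\varepsilon];(W^*)^{\otimes j})=\bigoplus_{b\ge0}C^{*-2b}\big(W;\operatorname{Sym}^bW^*\otimes(W^*)^{\otimes j}\big).$$
The $b$-th summand has cohomology in degrees at least $2d+1-(j+b)+2b\ge2d+1-j$. ∎

From now on $X$ is an open subset of an affine variety $M$, and $\mathfrak g=\operatorname{Der}\mathcal O(M)$. The algebra $\mathfrak g$ acts diagonally on the sheaf $T^{\boxtimes a}$ on $X^a$.

**Proposition 5.** *For every $a\ge1$ and every open set $U\subset X^a$, the complex*
$$K_a(U)=C_*\big(\mathfrak g[\varepsilon];R\Gamma(U,T^{\boxtimes a})\big)[a]$$
*is $\frac a{2d+1}$-connective.*

*Proof.* **Step 1: the filtration.** Let $\mathcal G=\mathcal Der(\mathcal O_M)[\varepsilon]$. This is a graded coherent sheaf, and its bracket is a bidifferential operator. Compute $R\Gamma$ by the alternating Čech complex of a finite affine cover of $U$. Since $M$ is affine, $K_a(U)[-a]$ is the total Čech complex of
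$$\bigoplus_{q\ge0}\operatorname{pr}_*\big(\mathcal G[1]^{\boxtimes q}\boxtimes T^{\boxtimes a}\big)_{\mathfrak S_q},\qquad \operatorname{pr}\colon M^q\times X^a\to X^a,$$
and $\operatorname{pr}_*$ is exact.

Apply the diagonal filtration to all $q+a$ coordinates. Only finitely many $q$ occur in each total degree, so this filtration is finite in each degree. Its $k$-th quotient is a sum over partitions into $k$ blocks, and the differential acts within blocks.

Call a block *marked* if it contains one of the last $a$ coordinates. The differential preserves the induced partition $\rho$ of $\{1,\dots,a\}$. Let the blocks of $\rho$ have sizes $j_1,\dots,j_l$.

Filter further by the number $q'$ of coordinates in unmarked blocks. This filtration is also finite in each degree, and brackets in unmarked blocks vanish on its associated graded. It suffices to bound the piece belonging to fixed $k$, $\rho$ and $q'$.

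**Step 2: the pieces.** Such a piece is supported on the partial diagonal $X^l\subset X^a$ determined by $\rho$. A marked block contains a point of $X$, so its formal neighbourhood lies in a power of the smooth variety $X$.

Using (c), recombine the summands that differ only in how the unmarked coordinates are partitioned. Lemma 2 then applies with
$$N=M^{q'},\qquad\mathcal K=\mathcal G[1]^{\boxtimes q'},\qquad C'=\Delta_{k-l},\qquad B=(X^l\times C')\cap\Delta_{k-1}.$$
On an affine open set $V\subset X^l$, the sections of the piece are therefore
$$\operatorname{Hom}_{D(V)}\big((Q_{j_1}\boxtimes\dots\boxtimes Q_{j_l})(V),\mathcal N\big)_{\mathfrak S_{q'}},\qquad Q_j=C^*(J[\varepsilon];(J^*)^{\otimes j}).\tag{7}$$
Here $\mathcal N$ has zero differential and lies in homological degrees $\ge0$. The singularities of $M$ enter only through $\mathcal N$.

**Step 3: the bound.** In étale coordinates, $Q_j=\mathcal O\otimes C^*(W[\varepsilon];(W^*)^{\otimes j})$. By Lemma 4, the exterior product in (7) has no cohomology below degree
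$$c=\sum_{i=1}^l\max(0,\,2d+1-j_i).$$
By Lemma 1, the complex (7) is $(c-dl)$-connective.

The quasi-affine variety $U\cap X^l$ has dimension at most $dl$, so it has a cover by $dl+1$ affine open sets. We may use this cover for the piece under consideration. Indeed, two finite affine covers can both be compared with their union, and the comparison maps are quasi-isomorphisms for each quasi-coherent sheaf in each tower. Hence the Čech complex of the piece is $(c-2dl)$-connective.

After shifting by $a=\sum j_i$, its connectivity is at least
$$c-2dl+a=\sum_{i=1}^l\max(j_i-2d,\,1)\ \ge\ \sum_{i=1}^l\frac{j_i}{2d+1}=\frac a{2d+1}.\qquad∎$$

## 7. Proof of Theorem A

Let $U\subset X$ be open, and let $Z_1,\dots,Z_m$ be pairwise disjoint closed subsets of $U$. For $S\subset\{1,\dots,m\}$ put $U_S=U\smallsetminus\bigcup_{i\in S}Z_i$. For a presheaf of complexes $\Phi$, define the total fibre
$$\operatorname{tfib}\Phi=\operatorname{fib}\Big(\Phi(U)\to\operatorname*{holim}_{S\ne\emptyset}\Phi(U_S)\Big).$$
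This is a finite homotopy limit. It is therefore exact in $\Phi$ and commutes with filtered colimits.

We use two observations:

* For $S\neq\emptyset$ we have $U_S^a=\bigcap_{i\in S}U_{\{i\}}^a$.
* If $a<m$, then $\bigcup_iU_{\{i\}}^a=U^a$, since $a$ points cannot meet $m$ disjoint sets.

**Proposition 6.** *Both $\operatorname{tfib}F$ and $\operatorname{tfib}G$ are $\big(\frac m{2d+1}-1\big)$-connective.*

*Proof.* Put $L_S=R\Gamma(U_S,T)$. Let $\mathfrak c$ be $\mathfrak g[\varepsilon]$ with the differential $\partial/\partial\varepsilon$. It is acyclic, so $F(U_S)\simeq C_*(L_S\times\mathfrak c)$.

The diagonal map embeds $\mathfrak g$ in $L_S\times\mathfrak c$. The quotient has the dg $\mathfrak g$-submodule $L_S$, with quotient $\varepsilon\mathfrak g$. Filter chains by the number of factors outside $\mathfrak g$. This filtration is increasing and exhaustive. Each of its quotients has a finite filtration with quotients
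$$C_*\big(\mathfrak g;\operatorname{Sym}^b(\varepsilon\mathfrak g[1])\otimes\operatorname{Sym}^a(L_S[1])\big).$$
All of this is natural in $S$.

For $a=0$ this cube is constant, so its total fibre vanishes. For $a\ge1$, the Künneth formula makes it a direct summand of the cube $S\mapsto K_a(U_S^a)$. By Mayer–Vietoris, the total fibre of the latter is
$$\operatorname{fib}\Big(K_a(U^a)\to K_a\big(\textstyle\bigcup_iU_{\{i\}}^a\big)\Big).$$
It vanishes for $a<m$. For $a\ge m$ it is $(\frac m{2d+1}-1)$-connective by Proposition 5. This proves the claim for $F$.

For $G$, filter $C_*(\mathcal H(U_S))$ by symmetric degree $a$, and then use (3). The resulting cubes are summands of sums of shifted singular cochain complexes
$$S\mapsto C^*_{\rm sing}(U_S^a(\mathbb C))[p],\qquad p\ge(2d+1)a.$$
The total fibre of such a cube is the shifted relative cochain complex of the pair $(U^a,\bigcup_iU_{\{i\}}^a)$. It vanishes for $a<m$. Both spaces are manifolds of real dimension $2da$, so for $a\ge m$ its connectivity is at least $p-2da-1\ge m-1$. ∎

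We now show that $\tau_U$ is a quasi-isomorphism whenever $U\subset X$ is a union of $r$ principal open sets $M_{g_1},\dots,M_{g_r}$ of $M$. We use induction on $r$. The case $r=1$ is Proposition 3.

Let $r\ge2$. Choose distinct $\lambda_1,\dots,\lambda_m\in\mathbb C$ and put
$$Z_i=\{x\in U:\ g_2=\lambda_ig_1,\ \ g_3=\dots=g_r=0\}.$$
These sets are disjoint, since $g_1,\dots,g_r$ have no common zero on $U$. For $S\ne\emptyset$, the set $U_S$ is the union of the $r-1$ principal open sets defined by
$$\prod_{i\in S}(g_2-\lambda_ig_1),\quad g_3,\ \dots,\ g_r.$$
By induction, $\tau_{U_S}$ is a quasi-isomorphism for $S\ne\emptyset$. Therefore
$$\operatorname{Cone}(\tau_U)\simeq\operatorname{Cone}(\operatorname{tfib}F\to\operatorname{tfib}G).$$
The right side is $(\frac m{2d+1}-1)$-connective by Proposition 6. The left side does not depend on $m$, so it is acyclic.

In particular $\tau_X$ is a quasi-isomorphism, and (4) gives the isomorphism of Theorem A.

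Since $X(\mathbb C)$ is connected and noncompact, $H^{2d}(X(\mathbb C))=0$. By (3), the homology of $\mathcal H(X)[1]$ has finite type and lies in degrees $\ge2$. In degree $2$ it is $H^{2d-1}(X(\mathbb C))\otimes(P^{2d+1})^*$. The homology of its higher symmetric powers starts in degree $4$. This gives the remaining assertions. ∎

*Remark.* We have not checked that the dual of $\tau_X$ coincides with the map constructed in [HK], and we do not use this. The induction applies to any map $F\to G$ that is natural for open inclusions and is a quasi-isomorphism on affine open sets.

## 8. Proof of Theorem B

We use the Jouanolou model of [FHK, GW2]:
$$\mathcal A=\mathbb C[z_i,x_i,\bar\partial x_i]\Big/\Big(\sum z_ix_i-1,\ \sum z_i\bar\partial x_i\Big),\qquad \bar\partial z_i=0,\qquad \partial_ix_j=-x_ix_j.$$
The dg Lie algebra $L=\bigoplus_i\mathcal A\,\partial_i$ models $R\Gamma(\mathbb A^d\smallsetminus0,T)$, and $\mathfrak{witt}_d=\mathbb C[[z]]\otimes_{\mathbb C[z]}L$.

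A cochain is *continuous* if, on every finitely generated $\mathbb C[[z]]$-submodule, each of its multilinear components factors through a quotient by a power of $(z)$.

The Euler field $e=\sum z_i\partial_i$ is closed and grades $L$ by weights. Let $N\subset L$ be a finitely generated graded $\mathbb C[z]$-submodule. Its weights are bounded below and its weight spaces $N_w$ are finite-dimensional. Restriction identifies the continuous $n$-linear cochains with those cochains on $L$ which, for each such $N$, are nonzero on only finitely many products $N_{w_1}\times\dots\times N_{w_n}$.

Every cochain of weight zero satisfies this condition. The condition is preserved by contraction $\iota_e$ and by rescaling the components of each total weight. By Cartan's formula, $\iota_e$ divided by the weight contracts the nonzero-weight part of both complexes. Hence
$$H^*_{\rm cont}(\mathfrak{witt}_d)\cong H^*_{\rm Lie}(L).$$
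The variety $X=\mathbb A^d\smallsetminus0$ has trivial tangent bundle and is homotopy equivalent to $S^{2d-1}$. Theorem A now gives the first assertion.

Take $\nabla$ to be the trivial connection. Then $\mathcal H(X)=\Omega(X)\otimes\mathfrak l$, where $\mathfrak l$ is dual to the minimal model of $Y$. Since $Y$ is rationally a wedge of spheres, $\mathfrak l\simeq\mathfrak f$. Thus
$$\mathcal H(X)\simeq H^*(S^{2d-1})\otimes\mathfrak f=\mathfrak f\ltimes\mathfrak f[1-2d].$$
The chain complex of this algebra is $C_*(\mathfrak f;\mathcal S)$. As $\mathfrak f$ is free on $E$, it is quasi-isomorphic to the cone of $\mu$. ∎

**The case $d=2$.** The reduced cohomology of $\Lambda(u)\otimes\bar R$ has basis
$$u_1c_1^2,\quad u_1c_2,\quad u_2c_2,\quad u_1u_2c_1^2,\quad u_1u_2c_2.$$
So $E$ has a basis in degrees $4,4,6,7,7$. Direct counting gives the following table.

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
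|---|---|---|---|---|---|---|---|---|---|
| $\dim\mathcal S_n$ | 1 | 0 | 2 | 0 | 4 | 2 | 7 | 4 | 13 |
| $\dim(E\otimes\mathcal S)_n$ | 0 | 0 | 0 | 0 | 2 | 0 | 5 | 2 | 10 |
| $\operatorname{rank}\mu_n$ | 0 | 0 | 0 | 0 | 0 | 0 | 1 | 0 | 4 |
| $\dim H^n(\mathfrak{witt}_2)$ | 1 | 0 | 2 | 0 | 4 | 4 | 6 | 8 | 11 |

## 9. Adding currents

Let $\mathfrak k$ be a reductive Lie algebra. Let $R_{\mathfrak k}$ be the ring of invariant polynomials on $\mathfrak{gl}_d\oplus\mathfrak k$, with degrees doubled.

**Theorem C.** *For $X$ smooth and quasi-affine, the Lie algebra cohomology of $R\Gamma(X,T\ltimes(\mathfrak k\otimes\mathcal O))$ is finite-dimensional in each degree and vanishes in negative degrees and in degree $1$. In degree $2$ it is $H_{2d-1}(X(\mathbb C))\otimes R_{\mathfrak k}^{2d+2}$.*

*For the punctured formal $d$-disc, the continuous $H^2$ is the space of invariant polynomials of degree $d+1$ on $\mathfrak{gl}_d\oplus\mathfrak k$.*

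*Proof.* Replace vector fields on $X$, on $M$ and on the formal disc by their semidirect products with $\mathfrak k$-valued functions. Replace $R$ by the polynomial ring $R_{\mathfrak k}$, with one $u_i$ for each generator. Three steps change.

1. In place of (Q1), use Khoroshkin's theorem [Kh1]: the Weil algebra of $\mathfrak{gl}_d\oplus\mathfrak k$, modulo polynomials of degree $>d$ in the curvature, maps quasi-isomorphically to $C^*(W\ltimes\mathfrak k[[z]])$. By reductivity, this truncated Weil algebra is quasi-isomorphic to its subalgebra $\Lambda(u)\otimes\bar R_{\mathfrak k}$.

2. In §3, replace $\mathfrak B$ by its preimage in the new algebroid, which still has corank $d$. Supplement $\nabla^0$ by the zero $\mathfrak k$-connection. Supplement $\nabla^1$ by the $\mathfrak k$-connection that evaluates a current at the base point. The latter is flat on $\mathfrak B$, because $\mathfrak B$ preserves $\mathfrak m$.

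3. In Lemma 4, the dual of the formal Lie algebra becomes $\operatorname{Sym}\mathfrak v\otimes(\mathfrak v\oplus\mathfrak k)^*$. The source in (6) becomes $\Lambda^d\mathfrak v\otimes(\mathfrak v\oplus\mathfrak k)^{\otimes(s+j)}$, whose Young diagrams still have $d$ rows.

With these changes, §§5–7 show that $\tau_X$ is a quasi-isomorphism, and now $P^{2d+1}\cong R_{\mathfrak k}^{2d+2}$. The degree count at the end of §7 and the Euler field argument of §8 finish the proof. ∎

## References

* [BH] R. Bott, A. Haefliger, *On characteristic classes of Γ-foliations*, Bull. Amer. Math. Soc. 78 (1972).
* [BS] R. Bott, G. Segal, *The cohomology of the vector fields on a manifold*, Topology 16 (1977).
* [De] P. Deligne, appendix to R. Hartshorne, *Residues and Duality*, Lecture Notes in Math. 20 (1966).
* [FHK] G. Faonte, B. Hennion, M. Kapranov, *Higher Kac–Moody algebras and moduli spaces of G-bundles*, arXiv:1701.01368.
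* [Fu] D. B. Fuks, *Cohomology of Infinite-Dimensional Lie Algebras*, Consultants Bureau (1986).
* [GF] I. M. Gelfand, D. B. Fuchs, *Cohomology of the Lie algebra of formal vector fields*, Math. USSR-Izv. 4 (1970).
* [GW1] Z. Gui, B. R. Williams, *Two-dimensional Virasoro algebras*, arXiv:2605.10549.
* [GW2] Z. Gui, B. R. Williams, *Higher-dimensional Virasoro algebras*, arXiv:2608.04965.
* [Ha1] A. Haefliger, *Sur la cohomologie de l'algèbre de Lie des champs de vecteurs*, Ann. Sci. ENS 9 (1976).
* [Ha2] A. Haefliger, *Rational homotopy of the space of sections of a nilpotent bundle*, Trans. Amer. Math. Soc. 273 (1982).
* [He] B. Hennion, *Higher dimensional formal loop spaces*, Ann. Sci. ENS 50 (2017).
* [HK] B. Hennion, M. Kapranov, *Gelfand–Fuchs cohomology in algebraic geometry and factorization algebras*, J. Amer. Math. Soc. 36 (2023); arXiv:1811.05032.
* [HTT] R. Hotta, K. Takeuchi, T. Tanisaki, *D-Modules, Perverse Sheaves, and Representation Theory*, Birkhäuser (2008).
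* [Ka] M. Kapranov, *Infinite-dimensional (dg) Lie algebras and factorization algebras in algebraic geometry*, Japan. J. Math. 16 (2021).
* [Kh1] A. Khoroshkin, *Lie algebra of formal vector fields extended by formal g-valued functions*, J. Math. Sci. 143 (2007).
* [Kh2] A. Khoroshkin, *Characteristic classes of flags of foliations and Lie algebra cohomology*, arXiv:1303.1889.
* [Mo] J. Morgan, *The algebraic topology of smooth algebraic varieties*, Publ. Math. IHÉS 48 (1978).
* [We] M. Weiss, *Embeddings from the point of view of immersion theory, I*, Geom. Topol. 3 (1999).
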